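\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\div}{\mathrm{div}}

\begin{document}
\title[Fractional thin film equation: a short existence proof]{Fractional thin film equation of any order: a short existence proof by random walk variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thin film equation, fractional Laplacian, minimizing movements, Wasserstein distance, random walk}

\begin{abstract}
We give a short proof of Lisini's theorem on the convergence of the minimizing movement scheme to a weak solution of the fractional thin film equation, for every dimension and every order.
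The discrete equation is obtained by perturbing each minimizer with one step of a random walk, in place of a flow of diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns non-negative solutions, of unit mass, of the Cauchy problem
\begin{equation}\label{equation}
\begin{cases}
\partial_t u-\div(u\nabla(\LL_s u))=0 &\mbox{in }(0,+\infty)\times\R^d,\\
u(0,\cdot)=u_0 &\mbox{in }\R^d.
\end{cases}
\end{equation}
Here $s>0$ is arbitrary and $\LL_s=(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

For $d=1$ and integer $s$ the existence theory goes back to Bernis and Friedman \cite{BF90}.
The Wasserstein gradient flow structure of the case $s=1$ appears in \cite{O98,GO01}, and Matthes, McCann and Savar\'e \cite{MMS09} used it to construct solutions in all dimensions.
For $s\in(0,1)$ we refer to Imbert and Mellet \cite{IM11}, to Segatti and V\'azquez \cite{SV20} and, for more recent work on bounded domains, to \cite{DLST24,ST26}.
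Existence for all $d\ge1$ and $s>0$ is a theorem of Lisini \cite{L20}.
Our purpose is to prove that theorem, with all its conclusions, by a simpler argument.

\subsection*{The variational scheme and the main result}

All spaces of functions and measures are over $\R^d$.
Let $\PP_2$ be the set of probability measures with finite second moment, and $W$ the quadratic Wasserstein distance.
The energy of $v\in\PP_2$ is
\[
\FF_s(v):=\frac12\|v\|^2_{\dot H^s}=\frac1{2(2\pi)^d}\int_{\R^d}|\xi|^{2s}|\hat v(\xi)|^2\,\d\xi,
\qquad \hat v(\xi):=\int_{\R^d}e^{-ix\cdot\xi}\,\d v(x).
\]
The minimizing movement scheme \cite{DG93,JKO,AGS} with step $\tau>0$ is
\begin{equation}\label{scheme}
u_\tau^0:=u_0,\qquad
u_\tau^k\in\mathop{\rm Argmin}_{v\in\PP_2}\Big\{\FF_s(v)+\frac1{2\tau}W^2(v,u_\tau^{k-1})\Big\},\quad k\ge1,
\end{equation}
and the corresponding discrete solution is $u_\tau(t):=u_\tau^{\lceil t/\tau\rceil}$, $t\ge0$.
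We write $u\in AC^2([0,+\infty);(\PP_2,W))$ when, for some $g\in L^2(0,+\infty)$, one has $W(u(a),u(b))\le\int_a^bg\,\d t$ for all $0\le a\le b$.

The weak formulation of \cite{L20} uses the following expression, where $v\in H^{1+s}$, $\eta\in C_c^\infty(\R^d;\R^d)$ and $m:=\lfloor s/2\rfloor$:
\begin{equation}\label{defN}
N(v,\eta):=\begin{cases}
\displaystyle\int_{\R^d}(\LL_{s-m}v)\,\LL_m\div(\eta v)\,\d x, & s\in[2m,2m+1],\\[3mm]
\displaystyle\int_{\R^d}\nabla\LL_{s-m-1}v\cdot\nabla\LL_m\div(\eta v)\,\d x, & s\in(2m+1,2m+2).
\end{cases}
\end{equation}

\begin{theorem}[Lisini \cite{L20}]\label{th:main}
Let $d\ge1$, $s>0$ and $u_0\in\dot H^s\cap\PP_2$.
\begin{itemize}
\item[i)] {\bf Discrete solutions.} For each $\tau>0$, exactly one sequence $(u_\tau^k)_{k\ge0}$ satisfies \eqref{scheme}.
\item[ii)] {\bf Convergence.} Every sequence of steps tending to $0$ has a subsequence $\tau_n$ for which there is $u\in AC^2([0,+\infty);(\PP_2,W))$ with the following properties, for all $r\in[0,s)$ and $T>0$:
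\begin{enumerate}
\item $u\in C([0,+\infty);H^r)$, and $u_{\tau_n}(t)\to u(t)$ strongly in $H^r$ for every $t\ge0$;
\item $u$ is weakly continuous from $[0,+\infty)$ to $H^s$, and $u_{\tau_n}(t)\to u(t)$ weakly in $H^s$ for every $t\ge0$;
\item $u\in L^2((0,T);H^{1+s})$, and $u_{\tau_n}\to u$ weakly in this space and strongly in $L^2((0,T);H^{1+r})$.
\end{enumerate}
\item[iii)] {\bf The equation.} For every $\varphi\in C_c^\infty((0,+\infty)\times\R^d)$,
\begin{equation}\label{weak}
\int_0^{+\infty}\!\!\int_{\R^d}u\,\partial_t\varphi\,\d x\,\d t+\int_0^{+\infty}N(u(t),\nabla\varphi(t))\,\d t=0.
\end{equation}
\end{itemize}
\end{theorem}

Let us compare the two proofs.
The longest step in \cite{L20}, Lemma 4.7 there, differentiates $\FF_s$ along the push-forward of a minimizer $v$ by the flow of a vector field $\eta$.
Changes of variables fit badly with the Fourier transform.
That step therefore needs uniform bounds for composition with diffeomorphisms in $H^{1+s}$, a compactness argument for the difference quotients, and several cases according to $s$.
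The transport cost of the same variation is estimated through the evolution variational inequality for potential energies.

We use a different variation. The mass at $x$ jumps by $\pm h$ along one of the coordinate axes, with probabilities chosen so that the \emph{mean} displacement is $h\eta(x)$.
The resulting density is a sum of $2d$ translates of fixed functions, so its derivative in $h$ is immediate.
Its transport cost is bounded by expanding a square.
This gives the Euler--Lagrange equation in a few lines (Lemma \ref{lemma:EL}), with no flow, no Jacobian and no composition estimate.

Three smaller changes shorten the rest.
The dissipation of the energy along the heat flow is obtained from Fatou's lemma, without differentiating.
One compactness lemma, stated in space-time, gives all of ii)(1)--(3) without interpolation.
Finally, both lines of \eqref{defN} equal one scalar product in $\dot H^s$, so the passage to the limit is the same for every $s$.

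The general plan is still that of \cite{L20}. It derives from \cite{JKO} and, for the variation along the heat flow, from the flow interchange method of \cite{MMS09}.
Our variation is one step of the Lax--Friedrichs scheme \cite{Lax54} for the continuity equation.
Reading such schemes as random walks is a known device (see \cite{DL11} for the upwind scheme), and competitors built from translates are familiar from the method of difference quotients.
We have not seen this variation used in a minimizing movement scheme.
Beyond basic analysis and the first properties of $W$, we quote a single result: the classical inequality for the linear heat equation in Proposition \ref{prop:heat}, which \cite{L20} quotes as well.

\section{Notation and preliminary facts}

\subsection{Wasserstein distance and entropy}\label{sub:W}

An absolutely continuous measure and its density are denoted by the same letter.
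A plan between $v,w\in\PP_2$ is a probability measure $\gamma$ on $\R^d\times\R^d$ with first marginal $v$ and second marginal $w$.
By definition $W^2(v,w)$ is the minimum of $\int|x-y|^2\,\d\gamma$ over all plans. In particular $W^2(v,\delta_0)$ is the second moment of $v$.

Narrow convergence means convergence against bounded continuous functions.
It follows from convergence in $W$, and it implies pointwise convergence of the Fourier transforms.
Every $W$-bounded sequence has a subsequence converging narrowly to an element of $\PP_2$, and $W$ is jointly lower semicontinuous under narrow convergence; see \cite[Chapters 5--7]{AGS}.

The entropy $\HH(v):=\int v\log v\,\d x$ is finite on $L^2\cap\PP_2$.
Indeed, with $G(x):=e^{-\pi|x|^2}$ we have $v\log G+v-G\le v\log v\le v^2$, and integration gives
\begin{equation}\label{entropy}
-\pi W^2(v,\delta_0)\le\HH(v)\le\|v\|_{L^2}^2.
\end{equation}
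Let $S_t:\PP_2\to\PP_2$ be the heat semigroup, $\widehat{S_tv}(\xi)=e^{-t|\xi|^2}\hat v(\xi)$.

\begin{proposition}[{\cite[Theorems 11.1.4 and 11.2.5]{AGS}}]\label{prop:heat}
If $v,w\in\PP_2$ have finite entropy, then
\[
\limsup_{t\downarrow0}\frac{W^2(S_tv,w)-W^2(v,w)}{2t}\le\HH(w)-\HH(v).
\]
\end{proposition}

In \cite{AGS} this is written as $\frac12\frac{\d}{\d t}W^2(S_tv,w)\le\HH(w)-\HH(S_tv)$ for a.e.\ $t>0$.
The form above follows by averaging over $(0,t)$, since $\HH$ is lower semicontinuous in $(\PP_2,W)$.

\subsection{Sobolev spaces and a compactness lemma}

Functions are real valued. For $\sigma\ge0$ we set
\[
\|f\|_{H^\sigma}^2:=\frac1{(2\pi)^d}\int_{\R^d}(1+|\xi|^2)^\sigma|\hat f|^2\,\d\xi,\qquad
\langle f,g\rangle_\sigma:=\frac1{(2\pi)^d}\int_{\R^d}|\xi|^{2\sigma}\hat f\,\overline{\hat g}\,\d\xi,
\]
and $\|f\|^2_{\dot H^\sigma}:=\langle f,f\rangle_\sigma$.
The form $\langle\cdot,\cdot\rangle_\sigma$ is bilinear, symmetric and bounded on $H^\sigma$.
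If $v\in\PP_2$, then $|\hat v|\le1$, and separating $|\xi|\le1$ from $|\xi|>1$ we find
\begin{equation}\label{low}
\|v\|^2_{H^\sigma}\le C_{d,\sigma}\big(1+\|v\|^2_{\dot H^\sigma}\big).
\end{equation}
Thus every measure of finite energy has a density in $H^s$, and has finite entropy.

Multiplication by $a\in C_c^\infty$ is bounded on $H^\sigma$. Indeed, the inequality $1+|\xi|^2\le2(1+|\zeta|^2)(1+|\xi-\zeta|^2)$ and Young's convolution inequality give
\begin{equation}\label{mult}
\|af\|_{H^\sigma}\le C_{d,\sigma}\|f\|_{H^\sigma}\int_{\R^d}(1+|\xi|^2)^{\sigma/2}|\hat a(\xi)|\,\d\xi.
\end{equation}
In particular $\div(\eta v)\in H^s$ in \eqref{defN}.
In each line of \eqref{defN} the operator acting on $v$ has order at most $1+s$, and the one acting on $\div(\eta v)$ has order at most $s$.
So both factors are in $L^2$, and Plancherel's formula gives, for every $s>0$,
\begin{equation}\label{Nscalar}
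N(v,\eta)=\langle v,\div(\eta v)\rangle_s.
\end{equation}

The next lemma rests on the usual splitting into low and high frequencies, which \cite[Lemma 2.1]{L20} performs at a fixed time.

\begin{lemma}\label{lemma:comp}
Let $\sigma,T>0$ and $v_n,v:(0,T)\to\PP_2$, with $v_n$ piecewise constant.
Suppose that $v_n(t)\to v(t)$ narrowly for every $t$ and that
\[
M:=\sup_n\int_0^T\|v_n(t)\|^2_{\dot H^\sigma}\,\d t<+\infty.
\]
Then $v\in L^2((0,T);H^\sigma)$, and $v_n\to v$ weakly in this space and strongly in $L^2((0,T);H^r)$ for $0\le r<\sigma$.
In particular, if $v_n$ and $v$ do not depend on $t$, then $v_n\to v$ weakly in $H^\sigma$ and strongly in $H^r$.
\end{lemma}

\begin{proof}
The Borel functions $\hat v_n(t,\xi)$ are bounded by $1$ and converge pointwise to $\hat v(t,\xi)$.
By Fatou's lemma $v$ also satisfies the bound $M$. By \eqref{low}, $v$ and all the $v_n$ lie in a bounded subset of $L^2((0,T);H^\sigma)$.
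Given $\eps>0$, choose $R$ such that $(1+|\xi|^2)^r\le\eps|\xi|^{2\sigma}$ for $|\xi|>R$. Then
\[
\int_0^T\|v_n-v\|^2_{H^r}\,\d t\le(1+R^2)^r\int_0^T\!\!\int_{|\xi|\le R}|\hat v_n-\hat v|^2\,\d\xi\,\d t+4\eps M.
\]
The integral on the right tends to $0$ by dominated convergence. This proves the strong convergence.
It also shows that $v$ is the only weak limit point of the bounded sequence $v_n$ in $L^2((0,T);H^\sigma)$.
\end{proof}

\section{Discrete solutions and first convergence result}

From now on $u_0\in\dot H^s\cap\PP_2$ is fixed and $E:=\|u_0\|_{\dot H^s}$.
The arguments of this section are the standard ones of \cite[Chapter 3]{AGS}; we write them out in full.

\subsection{The scheme and the energy estimate}

\begin{proposition}\label{prop:scheme}
For each $\tau>0$, exactly one sequence satisfies \eqref{scheme}.
\end{proposition}

\begin{proof}
Suppose that $w=u_\tau^{k-1}$ has been defined and has finite energy, so that the infimum in \eqref{scheme} is finite.
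A minimizing sequence is $W$-bounded and therefore has a narrow limit point.
This is a minimizer, because $W$ and, by Fatou's lemma, $\FF_s$ are narrowly lower semicontinuous.
It has finite energy.
It is unique because, for ordinary convex combinations, $W^2(\cdot,w)$ is convex (combine the optimal plans) and $\FF_s$ is strictly convex where it is finite.
\end{proof}

Taking $u_\tau^{k-1}$ as a competitor in \eqref{scheme} gives
\[
\FF_s(u_\tau^k)+\frac1{2\tau}W^2(u_\tau^k,u_\tau^{k-1})\le\FF_s(u_\tau^{k-1}).
\]
Put $g_\tau(t):=W(u_\tau^k,u_\tau^{k-1})/\tau$ for $t\in((k-1)\tau,k\tau]$. Summing over $k$ we get
\begin{equation}\label{energy}
\sup_{t\ge0}\|u_\tau(t)\|_{\dot H^s}\le E,\qquad\|g_\tau\|_{L^2(0,+\infty)}\le E.
\end{equation}
The triangle and Cauchy--Schwarz inequalities then give, for $0\le a\le b$,
\begin{equation}\label{holder}
W(u_\tau(a),u_\tau(b))\le\int_a^{b+\tau}g_\tau\,\d t\le E\sqrt{b-a+\tau}.
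\end{equation}

\subsection{The limit curve}

\begin{theorem}\label{th:limit}
Every sequence of steps tending to $0$ has a subsequence $\tau_n$ such that $u_{\tau_n}(t)$ converges narrowly, for every $t\ge0$, to some $u(t)$.
The curve $u$ belongs to $AC^2([0,+\infty);(\PP_2,W))$, and {\rm ii)(1)} and {\rm ii)(2)} of Theorem \ref{th:main} hold.
\end{theorem}

\begin{proof}
By \eqref{holder} with $a=0$, the sequence $u_{\tau_n}(t)$ is $W$-bounded for each $t$.
By \eqref{energy} and a diagonal argument we may assume that $g_{\tau_n}\to g$ weakly in $L^2(0,+\infty)$, and that $u_{\tau_n}(q)$ has a narrow limit $u(q)$ for every rational $q\ge0$.
Let $v,v'$ be narrow limit points of $u_{\tau_n}(t)$.
By \eqref{holder} and lower semicontinuity, both are within distance $E\sqrt{|t-q|}$ of $u(q)$. Letting $q\to t$ we get $v=v'$.
Hence $u_{\tau_n}(t)$ has a narrow limit $u(t)$ for every $t$.

Passing to the limit in \eqref{holder} and \eqref{energy} we obtain
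\[
W(u(a),u(b))\le\int_a^bg\,\d t,\qquad\sup_{t\ge0}\|u(t)\|_{\dot H^s}\le E.
\]
So $u$ is of class $AC^2$, and in particular narrowly continuous.
We now use the time-independent case of Lemma \ref{lemma:comp} with $\sigma=s$.
For the sequence $u_{\tau_n}(t)$ it gives the convergences in ii)(1) and ii)(2).
For a sequence $u(t_n)$ with $t_n\to t$ it gives the two continuity statements.
\end{proof}

\section{Two variations, improved convergence and weak solution}

Throughout this section $\tau_n$ and $u$ are as in Theorem \ref{th:limit}.
When $\tau>0$ and $k\ge1$ are fixed we write $v:=u_\tau^k$ and $w:=u_\tau^{k-1}$. The minimality of $v$ then reads
\begin{equation}\label{minimal}
2\tau\big(\FF_s(v)-\FF_s(\tilde v)\big)\le W^2(\tilde v,w)-W^2(v,w)\qquad\mbox{for all }\tilde v\in\PP_2.
\end{equation}
We shall make two choices of $\tilde v$.

\subsection{The heat flow and improved convergence}

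\begin{lemma}\label{lemma:reg}
We have $v\in H^{1+s}$ and $\tau\|v\|^2_{\dot H^{1+s}}\le\HH(w)-\HH(v)$.
\end{lemma}

\begin{proof}
Take $\tilde v=S_tv$ in \eqref{minimal} and divide by $2t$:
\[
\frac{\tau}{(2\pi)^d}\int_{\R^d}|\xi|^{2s}\,\frac{1-e^{-2t|\xi|^2}}{2t}\,|\hat v(\xi)|^2\,\d\xi
\le\frac{W^2(S_tv,w)-W^2(v,w)}{2t}.
\]
Let $t\downarrow0$, using Fatou's lemma on the left and Proposition \ref{prop:heat} on the right.
This gives the inequality, and then $v\in H^{1+s}$ by \eqref{low}.
\end{proof}

\begin{corollary}\label{cor:conv}
For every $T>0$ we have $u\in L^2((0,T);H^{1+s})$, and $u_{\tau_n}\to u$ weakly in this space and strongly in $L^2((0,T);H^r)$ for $0\le r<1+s$.
\end{corollary}

\begin{proof}
Sum the inequality of Lemma \ref{lemma:reg} over $1\le k\le\lceil T/\tau\rceil$, and use \eqref{entropy} and \eqref{holder}:
\begin{align*}
\int_0^T\|u_\tau(t)\|^2_{\dot H^{1+s}}\,\d t&\le\HH(u_0)-\HH(u_\tau(T))\\
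&\le\HH(u_0)+\pi\big(W(u_0,\delta_0)+E\sqrt{T+\tau}\big)^2.
\end{align*}
Hence Lemma \ref{lemma:comp} applies with $\sigma=1+s$.
\end{proof}

\subsection{The random walk and the discrete equation}

\begin{lemma}\label{lemma:EL}
If $\gamma$ is an optimal plan between $v$ and $w$, then
\begin{equation}\label{EL}
\tau N(v,\eta)=\int\eta(x)\cdot(x-y)\,\d\gamma(x,y)\qquad\mbox{for all }\eta\in C_c^\infty(\R^d;\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Call $I$ the right-hand side. Both sides are linear in $\eta$, so we may assume $|\eta|\le1/d$.
Let $z$ range over the $2d$ signed coordinate vectors $\pm e_1,\dots,\pm e_d$, and put $a_z(x):=\frac1{2d}+\frac12\eta(x)\cdot z$. Then
\begin{equation}\label{weights}
a_z\ge0,\qquad\sum_za_z=1,\qquad\sum_za_z\,z=\eta.
\end{equation}
For $h\in\R$ define
\[
v_h(x):=\sum_z(a_zv)(x-hz).
\]
By \eqref{weights}, $v_h\in\PP_2$ and $v_0=v$.

The images of the measures $a_z(x)\,\d\gamma(x,y)$ under the maps $(x,y)\mapsto(x+hz,y)$ add up to a plan between $v_h$ and $w$.
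Expanding the square and using \eqref{weights},
\[
W^2(v_h,w)\le\sum_z\int a_z(x)\,|x-y+hz|^2\,\d\gamma=W^2(v,w)+2hI+h^2.
\]
Hence, by \eqref{minimal}, the function $\Phi(h):=2\tau\FF_s(v_h)+2hI+h^2$ attains its minimum over $\R$ at $h=0$.

If $f\in H^{1+s}$, the curve $h\mapsto f(\cdot-hz)$ is differentiable in $H^s$ at $h=0$, with derivative $-z\cdot\nabla f$.
This follows by dominated convergence, because the multiplier $(e^{-ihz\cdot\xi}-1)/h$ tends to $-iz\cdot\xi$ and is bounded by $|\xi|$.
Each $a_zv$ belongs to $H^{1+s}$, by Lemma \ref{lemma:reg} and \eqref{mult}. Therefore
\[
\frac{\d}{\d h}v_h\Big|_{h=0}=-\sum_zz\cdot\nabla(a_zv)=-\div(\eta v)\qquad\mbox{in }H^s.
\]
Since $2\FF_s(v_h)=\langle v_h,v_h\rangle_s$, we conclude that
\[
0=\Phi'(0)=-2\tau\langle v,\div(\eta v)\rangle_s+2I.
\]
By \eqref{Nscalar} this is \eqref{EL}.
\end{proof}

Let $\psi\in C_c^\infty(\R^d)$ and let $\lambda$ bound the operator norm of $D^2\psi$. By Taylor's formula,
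$|\psi(x)-\psi(y)-\nabla\psi(x)\cdot(x-y)|\le\frac\lambda2|x-y|^2$.
As in \cite{JKO}, we integrate this against $\gamma$ and use \eqref{EL} with $\eta=\nabla\psi$, obtaining
\begin{equation}\label{discrete}
\Big|\int_{\R^d}\psi\,(v-w)\,\d x-\tau N(v,\nabla\psi)\Big|\le\frac\lambda2W^2(v,w).
\end{equation}

\subsection{Passage to the limit}

\begin{theorem}\label{th:weak}
The curve $u$ satisfies \eqref{weak}.
\end{theorem}

\begin{proof}
Choose $0<\delta<T$ such that $\varphi$ is supported in $(\delta,T)\times\R^d$. Let $\lambda$ bound the operator norm of $D_x^2\varphi$, and let $\tau<\delta$.
For $t>\tau$ apply \eqref{discrete} with $\psi=\varphi(t)$, $v=u_\tau(t)$ and $w=u_\tau(t-\tau)$, so that $W(v,w)=\tau g_\tau(t)$.
Divide by $\tau$, integrate in $t$, and shift time in the term containing $w$. By \eqref{energy} the result is
\begin{equation}\label{almost}
\Big|\int_0^T\!\!\int_{\R^d}u_\tau(t)\,\frac{\varphi(t+\tau)-\varphi(t)}{\tau}\,\d x\,\d t
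+\int_0^TN(u_\tau(t),\nabla\varphi(t))\,\d t\Big|\le\frac{\lambda E^2}{2}\,\tau.
\end{equation}

Now let $\tau=\tau_n\to0$.
By Corollary \ref{cor:conv}, $u_{\tau_n}\to u$ strongly in $L^2((0,T);H^s)$.
The difference quotients of $\varphi$ tend to $\partial_t\varphi$ in $L^2((0,T)\times\R^d)$, so the first term in \eqref{almost} tends to the first term in \eqref{weak}.

By \eqref{mult}, the linear map $f\mapsto\div(f\nabla\varphi)$ is bounded from $L^2((0,T);H^{1+s})$ to $L^2((0,T);H^s)$.
So Corollary \ref{cor:conv} also gives $\div(u_{\tau_n}\nabla\varphi)\to\div(u\nabla\varphi)$ weakly in $L^2((0,T);H^s)$.
Pairing a strongly and a weakly convergent sequence, we obtain
\[
\int_0^T\langle u_{\tau_n},\div(u_{\tau_n}\nabla\varphi)\rangle_s\,\d t\longrightarrow\int_0^T\langle u,\div(u\nabla\varphi)\rangle_s\,\d t.
\]
By \eqref{Nscalar}, the second term in \eqref{almost} thus tends to the second term in \eqref{weak}.
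\end{proof}

Theorem \ref{th:main} is now proved. Proposition \ref{prop:scheme} gives i), Theorem \ref{th:limit} and Corollary \ref{cor:conv} give ii), and Theorem \ref{th:weak} gives iii).

\end{document}
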